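\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of Kov\'acs' conjecture]{A direct proof of Kov\'acs' conjecture on projective space and hyperquadrics}
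\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tangent bundle, ample vector bundles, minimal rational curves, projective space, hyperquadrics}

\begin{abstract}
Ghosh proved that a complex projective manifold $X$ is a projective space or a $p$-dimensional quadric whenever $\bigwedge^pT_X$ contains the $p$-th exterior power of an ample vector bundle, and he determined the bundle. His proof is a reduction to a theorem of Druel and Paris. We prove the full statement directly, by comparing $p$ with the anticanonical degree of a minimal rational curve. There is no induction on the dimension. The theorems of Wahl, Andreatta--Wi\'sniewski and Araujo--Druel--Kov\'acs are obtained as special cases, and the theorem of Druel--Paris is not used.
\end{abstract}
\maketitle

\section{Introduction}

Since Mori's work \cite{Mor79}, many positivity conditions on the tangent bundle have been shown to single out projective spaces and hyperquadrics. This note gives a simpler proof of the following theorem of Ghosh, which contains many of these results.

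\begin{theorem}[{\cite[Theorem~1.1]{Gho26}}]\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n$, let $\cE$ be an ample vector bundle of rank $r$ on $X$, and let $1\le p\le\min\{r,n\}$. Suppose that there is an injective morphism of sheaves $\sigma\colon\ext p\cE\to\ext pT_X$. Then $X\cong\PP^n$, or $p=n$ and $(X,\cE)\cong(Q_n,\cO_{Q_n}(1)^{\oplus r})$, where $Q_n\subset\PP^{n+1}$ is a smooth quadric. When $X\cong\PP^n$, we have $r\le n$ and $\det\cE\cong\cO(l)$ with $l\in\{r,r+1\}$, and $\cE$ is as follows.
\begin{enumerate}[leftmargin=*]
\item If $r<n$, or if $r=l=n$, then $\cE\cong\cO(1)^{\oplus r}$.
\item If $r=n$, $l=n+1$ and $p<n$, then $\cE\cong T_{\PP^n}$.
\item If $r=n$, $l=n+1$ and $p=n$, then $\cE\cong T_{\PP^n}$ or $\cE\cong\cO(2)\oplus\cO(1)^{\oplus(n-1)}$.
\end{enumerate}
\end{theorem}

The assertion about $X$ is Kov\'acs' conjecture \cite[Conjecture~1.2]{Ros10}. The condition $p\le r$ only says that $\ext p\cE\ne0$. We do not treat the companion result on symmetric powers, \cite[Theorem~1.2]{Gho26}.

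A minimal rational curve $\ell$ on $X$ satisfies $-K_X\cdot\ell\ge p$, and the two conclusions of the theorem correspond to strict inequality and equality.
\begin{itemize}[leftmargin=*]
\item If the inequality is strict for some $\ell$, a calculus lemma shows that $\sigma$ is tangent to the locus of minimal curves through a point. These loci then fiber $X$ in projective spaces, and ampleness forces the base to be a point.
\item If equality always holds, we contract all minimal families at once. Along a general fiber $\sigma$ becomes a collection of holomorphic $(n-p)$-forms, so the fiber has dimension $p$ or $p-1$. In the first case a vanishing theorem shows that the fiber is $X$, which is then a quadric. The second case is excluded by bend-and-break.
\end{itemize}

\subsection{Existing results and background}

For $p=1$, Theorem~\ref{thm:main} is due to Mori \cite{Mor79} when $\cE=T_X$, to Wahl \cite{Wah83} when $r=1$, to Campana--Peternell \cite{CP98} when $r\ge n-2$, and to Andreatta--Wi\'sniewski \cite{AW01} in general. Araujo--Druel--Kov\'acs \cite{ADK08} treated the case where $\cE$ is a sum of $p$ copies of a line bundle. Ross \cite{Ros10} proved the conjecture for Picard number one, and Liu \cite{Liu23} proved cases with $p=2$.

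Ghosh's proof, like its extension to Schur functors by Ghosh--Kov\'acs \cite{GK26}, is a short reduction to \cite[Theorem~B]{DP13}. That theorem says that $X$ is $\PP^n$ or $Q_n$ if $T_X^{\otimes t}$ contains the determinant of an ample bundle of rank $t$. It carries the whole geometric difficulty, so it is with its proof that ours should be compared. Druel and Paris argue by induction on the dimension, and treat Picard number one separately by means of the maximal destabilizing subsheaf. They use Wahl's theorem, Araujo's theorem on linear varieties of minimal rational tangents \cite{Ara06} (which rests on \cite{Keb02,HM04}), the invariant theory of the orthogonal group, the lifting of derivations to normalizations and resolutions, and the non-ampleness of relative anticanonical divisors. None of these steps occurs below.

Besides textbook material, such as the Kawamata--Viehweg vanishing theorem, our characterization of $X$ uses three general results. All varieties are complex.

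\begin{theorem}[{\cite[Theorem~1.3]{CP19}} with \cite{BDPP13}]\label{thm:uniruled}
Let $Y$ be a smooth projective variety. If some $T_Y^{\otimes m}$ has a subsheaf whose determinant has positive degree on the members of a covering family of curves, then $Y$ is uniruled.
\end{theorem}

\begin{theorem}[\cite{KO73} for (1) and (2), {\cite[Corollary~0.4]{CMS02}} for (3)]\label{thm:recognition}
Let $Z$ be an integral projective variety of dimension $k\ge1$ with an ample line bundle $\cA$.
\begin{enumerate}[leftmargin=*]
\item If $c_1(\cA)^k=1$ and $h^0(\cA)\ge k+1$, then $(Z,\cA)\cong(\PP^k,\cO(1))$.
\item If $Z$ is smooth and $\omega_Z^{-1}$ is $\cA^{\otimes(k+1)}$, respectively $\cA^{\otimes k}$, then $(Z,\cA)$ is $(\PP^k,\cO(1))$, respectively $(Q_k,\cO(1))$.
\item If $Z$ is smooth and uniruled, and every rational curve through a general point has anticanonical degree at least $k+1$, then $Z\cong\PP^k$.
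\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MM86}, see {\cite[Proposition~3.5]{Deb01}}]\label{thm:bb}
Let $Y$ be a projective variety with an ample $\mathbb Q$-divisor $\Lambda$. Suppose that a nonconstant morphism $u\colon\PP^1\to Y$ lies in a positive-dimensional family of morphisms that agree with $u$ at $b\ge1$ distinct points $t_1,\dots,t_b$. Then some $u(t_i)$ lies on a rational curve of $\Lambda$-degree at most $2(\Lambda\cdot u)/b$.
\end{theorem}

We borrow several ideas. The use of minimal rational curves, their quotients, and restriction to curves in the base comes from \cite{CP98,AW01,ADK08,DP13}. The last two papers also use the absence of holomorphic forms on Fano manifolds. Proposition~\ref{prop:locus} is known (\cite{Ara06}, \cite[Proposition~2.7]{ADK08}), and we give it a different proof that avoids \cite{Keb02,HM04}. Lemma~\ref{lem:hodge} adapts the cohomological method of Esteves--Kleiman \cite{EK03} for Pfaff fields. Other debts are noted where they occur.

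\section{Proof of Theorem~\ref{thm:main}}

\subsection{Characterizing the variety}

We keep the notation of Theorem~\ref{thm:main}. Projective bundles parametrize quotients, and $\mu$ denotes the slope of a vector bundle on a curve. Put $L=c_1(\cE)/r$. Since $\cE$ is ample, every nonconstant $f\colon\PP^1\to X$ satisfies
\begin{equation}\label{eq:L}
L\cdot f\ge1,\quad\text{with equality if and only if } f^*\cE\cong\cO(1)^{\oplus r}.
\end{equation}
As $\ext p\cE\subseteq T_X^{\otimes p}$, the variety $X$ is uniruled by Theorem~\ref{thm:uniruled}. Let $\delta$ be the least $L$-degree of a free rational curve. A \emph{minimal family} is one of the finitely many irreducible components $H$ of $\Hom(\PP^1,X)$ that contain a free curve of $L$-degree $\delta$. We recall three facts from \cite{Kol96}.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item Rational curves through a very general point are free, and a general deformation of a free curve avoids a given subset of codimension at least two. There is a dense open $U\subseteq X$ such that all rational curves of $L$-degree at most $\delta$ meeting $U$ are free (II.3.7, II.3.10, II.3.11). Hence an effective cycle of rational curves that has $L$-degree $\delta$ and meets $U$ is a single free curve.
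\item A general $f\in H$ has $f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus d}\oplus\cO^{\oplus(n-d-1)}$, where $d+2=-K_X\cdot f$ (IV.2.9). The first summand is $T_{\PP^1}$. We write $T_f^+=\cO(2)\oplus\cO(1)^{\oplus d}$.
\item Fix finitely many proper families of rational curves, and call two points equivalent if a chain of members joins them. Every curve in an equivalence class is numerically a linear combination of members (IV.3.13.3). On a dense open subset, the classes are the fibers of a proper morphism (IV.4.16).
\end{enumerate}

A \emph{fibration} will mean a smooth proper morphism $\pi\colon X^\circ\to Y^\circ$ from a dense open subset of $X$ onto a smooth variety, with connected fibers of dimension $k\ge1$. We shrink $Y^\circ$ freely. We write $Z$ for a general fiber and $\cF\subseteq T_X$ for the saturated extension of $T_{X^\circ/Y^\circ}$. The normal bundle $N_Z$ is trivial. Thus $K_Z=K_X|_Z$, and $T_f^+\subseteq f^*T_Z$ for every curve in $Z$ as in (R2).

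We start with the calculus lemma.

\begin{lemma}\label{lem:local}
Let $s\in\ext p\mathbb C^n$, and let $S\subseteq\mathbb C^n$ be a locally closed complex submanifold of dimension $m\ge p$. If $v\wedge s\in\ext{p+1}T_vS$ for all $v\in S$, then $s\in\ext pT_vS$ for all $v\in S$.
\end{lemma}

\begin{proof}
Fix $v_0\in S$ and a basis $e_1,\dots,e_n$ whose first $m$ vectors span $T_{v_0}S$. Let $\iota_j$ be contraction with the $j$-th dual vector. Let $h$ be a holomorphic function near $v_0$ vanishing on $S$, with Hessian $(h_{ij})$ at $v_0$. It suffices to show that $\theta=\iota_{dh(v_0)}s$ is zero.

By hypothesis $\iota_{dh(v)}(v\wedge s)=0$ on $S$, and $\iota_j(v_0\wedge s)=0$ for $j>m$. Differentiating the first identity at $v_0$ in the direction $e_i$, for $i\le m$, gives
\[
e_i\wedge\theta=\sum_{j\le m}h_{ij}\,\iota_j(v_0\wedge s).
\]
Apply $\iota_i$ and sum over $i\le m$. The Hessian is symmetric and contractions anticommute, so $\sum_{i\le m}\iota_i(e_i\wedge\theta)=0$. This operator multiplies each basis vector $e_I$ of $\ext{p-1}\mathbb C^n$ by $\#(\{1,\dots,m\}\setminus I)\ge m-p+1>0$. Hence $\theta=0$.
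\end{proof}

\begin{lemma}\label{lem:curves}
Let $f$ be a general member of a minimal family. Then $-K_X\cdot f\ge p$. If equality holds, then $\delta=1$. Otherwise $f^*\sigma$ takes values in $\ext pT_f^+$.
\end{lemma}

\begin{proof}
The map $f^*\sigma$ is injective. The summands of its source have degree at least $p$, and those of its target have degree at most $d+2$. So $d+2\ge p$, and equality forces $f^*\cE\cong\cO(1)^{\oplus r}$.

Suppose that $d+1\ge p$. Let $x=f(0)$, where $0$ is an arbitrary point of $\PP^1$, and let $s\in\ext pT_xX$ be a value of $\sigma$. The summands of degree at least $p$ in $\ext p(f^*T_X/T_{\PP^1})$ make up $\ext p(T_f^+/T_{\PP^1})$, so $\ext pf^*\cE$ maps into this subbundle. In other words,
\begin{equation}\label{eq:wedge}
f'(0)\wedge s\in\ext{p+1}T^+_{f,0}.
\end{equation}
Now let $f$ vary in a small neighborhood in the manifold of maps with $f(0)=x$. The splitting type and \eqref{eq:wedge} persist. The differential of $f\mapsto f'(0)\in T_xX$ sends a section of $f^*T_X$ vanishing at $0$ to its derivative there, so its image is $T^+_{f,0}$. (This is the usual computation for varieties of minimal rational tangents, see \cite{Hwa01}.) By the constant rank theorem, the vectors $f'(0)$ form a submanifold of dimension $d+1$ with tangent spaces $T^+_{f,0}$. Lemma~\ref{lem:local} gives $s\in\ext pT^+_{f,0}$.
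\end{proof}

\begin{proposition}\label{prop:locus}
Let $H$ be a minimal family and $\cW\subseteq T_X$ a nonzero subsheaf such that $f^*\cW$ maps into $T_f^+$ for general $f\in H$. Then there is a fibration with fibers $\PP^{d+1}$ such that $f^*\cF=T_f^+$ for general $f\in H$.
\end{proposition}

\begin{proof}
Let $\ell$ be the numerical class of the curves in $H$. Let $\Gamma\subseteq X\times X$ be the closure of the set of pairs $(f(0),f(\infty))$ with $f\in H$, and let $\Gamma_x\subseteq X$ be its fiber over $x$. At a general point, the tangent space of $\Gamma$ is the image of $H^0(f^*T_X)$ under evaluation at $0$ and $\infty$. It has dimension $n+d+1$ and contains $T^+_{f,0}\oplus0$. So for general $x$, the set $\Gamma_x$ has pure dimension $d+1$, it contains $x$, and each of its components meets $U$. Consider the rational map
\[
\pi\colon X\dashrightarrow\Chow(X),\qquad x\mapsto[\Gamma_x].
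\]
For a local section $w$ of $\cW$, the vector field $(w,0)$ is tangent to $\Gamma$, so its flow preserves $\Gamma$. Thus $\Gamma_x$ is constant along the integral curves of $w$, and $\pi$ has positive-dimensional fibers.

We next show that the general fiber is complete. Any pair in $\Gamma$ lies on a limit of curves from $H$. If one of the two points is in $U$, this limit is a free curve of class $\ell$, by (R1). Free curves of class $\ell$ through any given point move in a $d$-dimensional family. Therefore
\begin{equation}\label{eq:dim}
\dim(\Gamma_z\cap U)\le d+1\quad\text{for every }z\in X.
\end{equation}
Let $Y$ be the closure of the image of $\pi$, and let $Y^\circ\subseteq Y$ be a dense open set of cycles all of whose components meet $U$. Let $X^\circ\subseteq X\times Y^\circ$ be the closure of the graph of $\pi$. Every $(z,\gamma)\in X^\circ$ satisfies $z\in|\gamma|\subseteq\Gamma_z$, as these are closed conditions. By \eqref{eq:dim}, the components of $\gamma$ are components of $\overline{\Gamma_z\cap U}$. Since $\gamma$ has fixed degree, only finitely many $\gamma$ occur for each $z$. The birational morphism $X^\circ\to X$ is thus an open immersion, by Zariski's main theorem. After shrinking $Y^\circ$, the morphism $\pi\colon X^\circ\to Y^\circ$ is smooth and proper, and its fiber $Z$ through a general point $x$ lies in $\Gamma_x$.

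The rational curves of class $\ell$ through $x$ cover $\Gamma_x$, and they form proper families by (R1). By (R3), every curve in $Z$ is numerically a positive multiple of $\ell$. Let $D\subset X$ be the closure of the preimage of a general hyperplane section of $Y$. It misses $Z$, and $\dim Z>0$, so $D\cdot\ell=0$. A curve of class $\ell$ through $x$ that was not contracted by $\pi$ would meet $D$ without lying in it. So all these curves lie in $Z$, and $Z=\Gamma_x$.

Thus $Z$ is connected of dimension $d+1$, and $T_f^+=f^*\cF$ by comparing ranks. A rational curve $R\subseteq Z$ meeting $U$ has $-K_Z\cdot R=(d+2)(L\cdot R)/\delta\ge d+2$. Hence $Z\cong\PP^{d+1}$ by Theorem~\ref{thm:recognition}(3).
\end{proof}

The next two lemmas control the base of a fibration. Each is used in both cases of the proof.

\begin{lemma}\label{lem:hodge}
Let $\pi$ be a fibration such that $\sigma$ maps $\ext p\cE|_Z$ isomorphically onto $\ext pT_Z$ for general $Z$. Then $Z=X$.
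\end{lemma}

\begin{proof}
Comparing ranks gives $r=k$. Outside codimension two, $\sigma$ is a map of vector bundles $\ext p\cE\to\ext p\cF$. Its determinant shows that $c_1(\cF)\equiv c_1(\cE)+\Delta$ for an effective $\mathbb Q$-divisor $\Delta$ disjoint from $Z$. Let $\nu\colon X'\to X$ be a log resolution of $\Delta$ that is an isomorphism near $Z$, and put $\cM=(\nu^*\det\cF)(-\lfloor\nu^*\Delta\rfloor)$. The inclusion $\cF\subseteq T_X$ induces
\[
\nu^*\Omega_X^k\longrightarrow\nu^*(\det\cF)^{-1}\longrightarrow\cM^{-1},
\]
which restricts on $Z$ to the natural map $\Omega_X^k|_Z\to\omega_Z$. So the restriction $H^k(X,\Omega_X^k)\to H^k(Z,\omega_Z)$ factors through $H^k(X',\cM^{-1})$. It is nonzero on the $k$-th power of an ample class, so $H^k(X',\cM^{-1})\ne0$. But $c_1(\cM)\equiv\nu^*c_1(\cE)+\{\nu^*\Delta\}$, and Kawamata--Viehweg vanishing gives $k=n$.
\end{proof}

\begin{lemma}\label{lem:bundle}
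Let $\pi$ be a fibration with fibers $\PP^k$ on which $\cE\cong\cO(1)^{\oplus r}$. Let $u\colon C\dashrightarrow Y^\circ$ be a nonconstant rational map from a smooth projective curve. Then the pullback of $\pi$ extends to a $\PP^k$-bundle $q\colon P=\PP(\cV)\to C$, its map to $X$ extends to a finite morphism $g\colon P\to X$, and:
\begin{enumerate}[leftmargin=*]
\item $g^*\cE\cong\cO_P(1)\otimes q^*\cG$ for a vector bundle $\cG$ on $C$;
\item $dg\colon T_{P/C}\to g^*T_X$ is a subbundle inclusion outside a subset of codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Fujita's argument \cite[Corollary~5.4]{Fuj75} inside $\PP(\cE)$. By Tsen's theorem the generic fiber of the pullback is $\PP^k_K$, where $K=\mathbb C(C)$. On it $\cE$ becomes $\cO(1)^{\oplus r}$, and the choice of a quotient $\cO(1)$ embeds it in $\PP(\cE)_K$. Let $P$ be the normalization of its closure in $C\times\PP(\cE)$, and let $\cO_P(1)$ be the pullback of $\cO_{\PP(\cE)}(1)$. This line bundle is ample of degree one on every fiber $P_t$, so $P_t$ is irreducible and generically reduced. Being a Cartier divisor in a normal variety, $P_t$ is then integral. By semicontinuity $h^0(P_t,\cO(1))\ge k+1$. Theorem~\ref{thm:recognition}(1) now gives $P=\PP(\cV)$ with $\cV=q_*\cO_P(1)$.

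The class $g^*L$ has degree one on the lines of the general fiber, hence of every fiber. So $g$ is finite on every fiber. It is therefore generically immersive on every fiber, and it embeds the general one. This proves (2). No horizontal curve is contracted either, because distinct fibers of $\pi$ are disjoint. So $g$ is finite, and $P$ agrees with the pullback of $\pi$ over $u^{-1}(Y^\circ)$ by normality. By \eqref{eq:L}, $g^*\cE(-1)$ is trivial on all lines in all fibers. A bundle on $\PP^k$ that is trivial on all lines is trivial \cite[I.3.2.1]{OSS80}, and (1) follows.
\end{proof}

We also need a numerical observation on projective space. Recall that $\ext pT_{\PP^k}$ is semistable of slope $p(k+1)/k$ (\cite[II.1.3.2]{OSS80}, \cite[Theorem~3.1.4]{HL10}).

\begin{lemma}\label{lem:slope}
Suppose that $X=\PP^n$ and $\det\cE\cong\cO(l)$. Then $r\le n$. Moreover, either $\cE\cong\cO(1)^{\oplus r}$, or $r=n$, $l=n+1$ and $\sigma$ is an isomorphism.
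\end{lemma}

\begin{proof}
From $\binom rp\le\binom np$ we get $r\le n$. Ampleness and semistability give $r\le l\le r+r/n$. If $l=r$, then $\cE(-1)$ is trivial on all lines, hence trivial. Otherwise $r=n$ and $l=n+1$, and $\sigma$ is an injection between bundles of the same rank and degree.
\end{proof}

We can now treat the case of strict inequality in Lemma~\ref{lem:curves}.

\begin{theorem}\label{thm:Pn}
If some minimal family has anticanonical degree greater than $p$, then $X\cong\PP^n$.
\end{theorem}

\begin{proof}
Let $\cW\ne0$ be the image of the contraction $\ext p\cE\otimes\Omega_X^{p-1}\to T_X$ defined by $\sigma$. By Lemma~\ref{lem:curves}, Proposition~\ref{prop:locus} applies to $\cW$. It yields a fibration with fibers $\PP^k$, where $k\ge p$, such that $\sigma$ takes values in $\ext p\cF$ on $X^\circ$. Apply Lemma~\ref{lem:slope} to $(Z,\cE|_Z)$. If $\sigma|_Z$ is an isomorphism onto $\ext pT_Z$, then $X=Z$ by Lemma~\ref{lem:hodge}. So assume that $\cE|_Z\cong\cO(1)^{\oplus r}$ and $\dim Y^\circ>0$. We reach a contradiction as in \cite[Lemma~1.2]{CP98} and \cite[\S5]{ADK08}.

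Apply Lemma~\ref{lem:bundle} to a curve through a general point of $Y^\circ$. By part (2), $g^*\sigma$ factors through $\ext pT_{P/C}$ outside codimension two, hence everywhere. By part (1) we obtain a nonzero map
\begin{equation}\label{eq:push}
\ext p\cG\longrightarrow q_*\bigl((\ext pT_{P/C})(-p)\bigr)=\ext p\cV^\vee .
\end{equation}
The equality follows from the Euler sequence: the kernel of $q^*\ext p\cV^\vee\to(\ext pT_{P/C})(-p)$ restricts on each fiber to $\Omega^j_{\PP^k}(j)$ with $j=k-p+1\ge1$, which has no cohomology.

Let $\cV'$ and $\cG'$ be quotient bundles of $\cV$ and $\cG$ of minimal slope. Since $g$ is finite, $\cO(1)\otimes q^*\cG'$ is ample on $\PP(\cV')\subseteq P$. The top self-intersection of its determinant is a positive multiple of $\mu(\cV')+\mu(\cG')$, so this sum is positive. Hence
\[
\mu_{\min}(\ext p\cG)\ge p\,\mu(\cG')>-p\,\mu(\cV')\ge\mu_{\max}(\ext p\cV^\vee),
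\]
which contradicts \eqref{eq:push}.
\end{proof}

In the case of equality, fibers of dimension $p-1$ will be excluded by the following proposition. The model is $\PP^1\times\PP^1$, where it produces the second ruling from the first.

\begin{proposition}\label{prop:horizontal}
Let $p\ge2$, and let $\pi$ be a fibration with fibers $\PP^{p-1}$ on which $\cE\cong\cO(1)^{\oplus r}$. Suppose that $\sigma|_{X^\circ}$ takes values in the subbundle $\det\cF\otimes\pi^*T_{Y^\circ}$ of $\ext pT_{X^\circ}$. Then some rational curve of $L$-degree one meets $U\cap X^\circ$ and is not contracted by $\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: a polarization of the base.}
Let $Y\supseteq Y^\circ$ be the normalization of the closure of $Y^\circ$ in $\Chow(X)$. It has dimension $n-p+1\ge1$. Embed $X$ by a multiple $mL$. In the corresponding Chow embedding, the cycles meeting a linear space of codimension $p$ form a hyperplane section. Dividing it by $m^p$, we get an ample $\mathbb Q$-divisor $\Lambda$ on $Y$ such that
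\begin{equation}\label{eq:Lambda}
\Lambda\cdot u=(g^*L)^p=\deg\cV+p\,\mu(\cG)
\end{equation}
for every nonconstant $u\colon C\to Y$ meeting $Y^\circ$, in the notation of Lemma~\ref{lem:bundle}.

\smallskip\noindent
\emph{Step 2: a positive subsheaf of $T_Y$.}
The bundle $\ext p\cE\otimes(\det\cF)^{-1}$ is trivial on the fibers of $\pi$. After shrinking $Y^\circ$, the map $\sigma$ therefore identifies it with the pullback of a subbundle of $T_{Y^\circ}$. By saturation, this extends to a subbundle $\cB\subseteq T_{Y^1}$ on a smooth open set $Y^1\subseteq Y$ whose complement has codimension at least two. Let $X^1\subseteq X$ be the open set where $\pi$ is defined, takes values in $Y^1$, and $\cF$ is a subbundle. Its complement also has codimension at least two, because the fiber of $\pi$ over any point of $Y$ lies in the corresponding $(p-1)$-cycle. On $X^1$, the maps $\sigma$ and $d\pi$ give a morphism $\ext p\cE\otimes(\det\cF)^{-1}\to\pi^*\cB$, which is an isomorphism on $X^\circ$.

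Let $c\colon C\to X^1$ be a smooth projective curve meeting $X^\circ$ such that $u=\pi\circ c$ is nonconstant. Then
\begin{equation}\label{eq:positive}
\mu(u^*\cB)\ge\bigl(pL-c_1(\cF)\bigr)\cdot c=\Lambda\cdot u.
\end{equation}
To see the equality, lift $c$ to a section of $P\to C$. On $g^{-1}(X^1)$ the map $T_{P/C}\to g^*\cF$ is an isomorphism outside codimension two by Lemma~\ref{lem:bundle}(2), hence everywhere. The middle term is thus the degree of $p\,g^*L+K_{P/C}$ on a section, which is $\deg\cV+p\,\mu(\cG)$.

\smallskip\noindent
\emph{Step 3: bend-and-break.}
General complete intersection curves in $X$ lie in $X^1$, and their images cover $Y$. By \eqref{eq:positive} and Theorem~\ref{thm:uniruled}, applied to a resolution of $Y$ that does not change $Y^1$, the variety $Y$ is uniruled. Take a very general $x\in X$ and apply Lemma~\ref{lem:bundle} to a rational curve through $\pi(x)$. A section of $P$ through a preimage of $x$ gives a rational curve on $X$ that is not contracted by $\pi$. By (R1) it is free, and a general deformation $c$ of it lies in $X^1$ and meets $U\cap X^\circ$. The curve $u=\pi\circ c$ is also free, since $c^*T_X\to u^*T_Y$ is generically surjective.

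Put $b=\lceil\Lambda\cdot u\rceil$ and choose distinct $t_1,\dots,t_b$ with $c(t_i)\in U\cap X^\circ$. By \eqref{eq:positive}, $u^*\cB$ has a summand of degree at least $b$, so $u^*T_Y$ has a nonzero section vanishing at all $t_i$. The same holds for every morphism near $u$, as the degree of the pullback of $\cB$ is locally constant. Thus the evaluation map $\Hom(\PP^1,Y)\to Y^b$ has nowhere injective differential near the smooth point $u$, and its fiber through $u$ has positive dimension at $u$. Theorem~\ref{thm:bb} gives a rational curve $u'$ through some $u(t_i)$ with $\Lambda\cdot u'\le2$.

Apply Lemma~\ref{lem:bundle} to $u'$ and write $\cV=\bigoplus_{j=1}^p\cO(a_j)$. The section of $P$ defined by the quotient $\cO(a_j)$ has $L$-degree $a_j+\mu(\cG)$, which is at least one by \eqref{eq:L}. By \eqref{eq:Lambda},
\[
2\ge\Lambda\cdot u'=\sum_{j=1}^p\bigl(a_j+\mu(\cG)\bigr)\ge p\ge2 .
\]
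So $p=2$ and $a_1=a_2$. Hence $P=\PP^1\times\PP^1$, and its horizontal rulings have $L$-degree one. The image of one of them passes through $c(t_i)$ and is the required curve.
\end{proof}

\begin{theorem}\label{thm:Qn}
If every minimal family has anticanonical degree $p$, then $p=n$ and $(X,\cE)\cong(Q_n,\cO(1)^{\oplus r})$.
\end{theorem}

\begin{proof}
Here $r\ge p=d+2\ge2$, and $\delta=1$ by Lemma~\ref{lem:curves}. Call the members of the minimal families \emph{lines}. By \eqref{eq:L} lines cannot break, so they form proper families. Let $\pi$ be the fibration given by (R3) for all these families together. The class $K_X+pL$ vanishes on lines, hence on all curves in $Z$. So $Z$ is a Fano manifold. In particular it is simply connected, $H^i(Z,\cO_Z)=H^0(Z,\Omega_Z^i)=0$ for $i>0$, and numerically trivial line bundles on $Z$ are trivial.

We first split $\cE|_Z$, following the idea of \cite[Proposition~1.2]{AW01}. Over a line, $\rho\colon\PP(\cE)\to X$ pulls back to $\PP^1\times\PP^{r-1}$. Apply (R3) to the proper families of curves $\PP^1\times\{\mathrm{pt}\}$ in $\PP(\cE)$. A general class $Z'$ is smooth with trivial normal bundle, and it maps onto a general class $Z$, since chains of lines lift with any starting point. The divisor $K_{\PP(\cE)/X}$ has degree zero on the lifted lines, hence on all curves in $Z'$. It is negative on curves contracted by $\rho$, so $Z'\to Z$ is finite. Its restriction to $Z'$ is the class of the ramification divisor, which must therefore vanish. So $Z'\to Z$ is \'etale, and hence an isomorphism. This section corresponds to an exact sequence
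\[
0\longrightarrow\cK\longrightarrow\cE|_Z\longrightarrow\cA\longrightarrow0
\]
with $\cA$ an ample line bundle. Its normal bundle $\cK^\vee\otimes\cA$ in $\PP(\cE|_Z)$ is the kernel of the surjection $N_{Z'}\to\rho^*N_Z$ of trivial bundles, so it is trivial. As $H^1(Z,\cO_Z)=0$, we obtain $\cE|_Z\cong\cA^{\oplus r}$, and then $\omega_Z^{-1}\cong\cA^{\otimes p}$.

Twisting by $\omega_X$ now turns $\sigma|_Z$ into an injection
\[
\cO_Z^{\oplus\binom rp}\longrightarrow\Omega_X^{n-p}|_Z .
\]
The target is filtered with graded pieces $\ext{n-p-i}N_Z^\vee\otimes\Omega_Z^i$, which have no sections for $i>0$. So the image lies in the trivial subbundle $\ext{n-p}N_Z^\vee$. This means that $k\le p$ and that $\sigma|_Z$ takes values in $\det T_Z\otimes\ext{p-k}N_Z$. On the other hand, $k\ge\rank T_f^+=p-1$.

If $k=p-1$, then $(Z,\cA)\cong(\PP^{p-1},\cO(1))$ by Theorem~\ref{thm:recognition}(2). The curve given by Proposition~\ref{prop:horizontal} is free by (R1), so it is a line that meets $X^\circ$ and is not contracted. This contradicts the definition of $\pi$.

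Hence $k=p$. The injection above then has target $\det N_Z^\vee\cong\cO_Z$, so $\sigma|_Z$ is an isomorphism onto $\det T_Z$. Lemma~\ref{lem:hodge} gives $X=Z$. Thus $n=p$, and $(X,\cA)\cong(Q_n,\cO(1))$ by Theorem~\ref{thm:recognition}(2).
\end{proof}

\subsection{Characterizing \texorpdfstring{$\cE$ when $X\cong\PP^n$}{E when X is projective space}}

Only the second alternative of Lemma~\ref{lem:slope} remains. As in \cite{Gho26}, we use the classification of uniform bundles.

\begin{theorem}[\cite{EHS80}]\label{thm:EHS}
A vector bundle of rank $n$ on $\PP^n$ with the same splitting type on all lines is a sum of line bundles, a twist of $T_{\PP^n}$, or a twist of $\Omega^1_{\PP^n}$.
\end{theorem}

\begin{theorem}\label{thm:E}
Suppose that $X=\PP^n$, $r=n$ and $\det\cE\cong\cO(n+1)$. Then $\cE\cong T_{\PP^n}$, or $p=n$ and $\cE\cong\cO(2)\oplus\cO(1)^{\oplus(n-1)}$.
\end{theorem}

\begin{proof}
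By ampleness, $\cE$ has type $(2,1,\dots,1)$ on every line. A twist of $\Omega^1_{\PP^n}$ has this type only when $n\le2$, and it is then isomorphic to $T_{\PP^n}$. By Theorem~\ref{thm:EHS}, $\cE$ is therefore $T_{\PP^n}$ or $\cO(2)\oplus\cO(1)^{\oplus(n-1)}$. In the second case $\sigma$ embeds $\cO(p+1)$ in $\ext pT_{\PP^n}$. Semistability gives $p+1\le p(n+1)/n$, so $p=n$.
\end{proof}

By Lemma~\ref{lem:curves}, one of Theorems~\ref{thm:Pn} and~\ref{thm:Qn} always applies. Together with Lemma~\ref{lem:slope} and Theorem~\ref{thm:E}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{BDPP13}
\small

\bibitem[AW01]{AW01} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[Ara06]{Ara06} C.~Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006), 937--951.

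\bibitem[ADK08]{ADK08} C.~Araujo, S.~Druel and S.~J.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008), 233--253.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49; arXiv:1508.02456.

\bibitem[CP98]{CP98} F.~Campana and T.~Peternell, \emph{Rational curves and ampleness properties of the tangent bundle of algebraic varieties}, Manuscripta Math. \textbf{97} (1998), 59--74.

\bibitem[CMS02]{CMS02} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

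\bibitem[Deb01]{Deb01} O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[DP13]{DP13} S.~Druel and M.~Paris, \emph{Characterizations of projective spaces and hyperquadrics}, Asian J. Math. \textbf{17} (2013); arXiv:1012.5238.

\bibitem[EHS80]{EHS80} G.~Elencwajg, A.~Hirschowitz and M.~Schneider, \emph{Les fibr\'es uniformes de rang au plus $n$ sur $\mathbf P_n(\mathbf C)$ sont ceux qu'on croit}, in Vector bundles and differential equations, Progr. Math. \textbf{7}, Birkh\"auser, 1980, 37--63.

\bibitem[EK03]{EK03} E.~Esteves and S.~Kleiman, \emph{Bounding solutions of Pfaff equations}, Comm. Algebra \textbf{31} (2003), 3771--3793.

\bibitem[Fuj75]{Fuj75} T.~Fujita, \emph{On the structure of polarized varieties with $\Delta$-genera zero}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 103--115.

\bibitem[Gho26]{Gho26} S.~Ghosh, \emph{Kov\'acs' conjecture on characterization of projective space and hyperquadrics}, arXiv:2601.10055.

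\bibitem[GK26]{GK26} S.~Ghosh and S.~J.~Kov\'acs, \emph{Characterizations of products of projective spaces and quadrics}, arXiv:2611.16529.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Hwa01]{Hwa01} J.-M.~Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem[HM04]{HM04} J.-M.~Hwang and N.~Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004), 51--63.

\bibitem[Keb02]{Keb02} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

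\bibitem[Liu23]{Liu23} Y.~Liu, \emph{Positivity of exterior products of tangent bundles and their subsheaves}, arXiv:2310.19315.

\bibitem[MM86]{MM86} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[OSS80]{OSS80} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Ros10]{Ros10} K.~Ross, \emph{Characterizations of projective spaces and hyperquadrics via positivity properties of the tangent bundle}, arXiv:1012.2043.

\bibitem[Wah83]{Wah83} J.~M.~Wahl, \emph{A cohomological characterization of $\mathbf P^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}
\end{document}
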